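\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1.} #2}

\title[Sharp Nikolskii inequalities]{Asymptotically sharp Nikolskii inequalities on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A17, 41A44; Secondary 43A85, 30D15}
\keywords{Nikolskii's inequality, homogeneous spaces, entire functions of exponential type}

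\begin{document}

\begin{abstract}
We determine the asymptotics of the best constant in the $L^p$--$L^q$ Nikolskii inequality on every compact homogeneous manifold, for all $0<p<q\le\infty$. The constant is asymptotic to $N(\kappa L)^{1/p-1/q}$, where $N$ is the eigenvalue counting function and $\kappa$ is given by the corresponding Euclidean problem. For $q<\infty$ this is new even on the circle. We also show that the factor $\lceil p/2\rceil$ in the inequality of Nursultanov, Ruzhansky and Tikhonov can be replaced by $p/2$ for $p>2$ and large $L$, and that no smaller factor works in all dimensions. On spheres and projective spaces the rounding is removed in every degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the constant in Nikolskii's inequality on a compact homogeneous manifold $M=G/K$ of dimension $n$.

The classical inequality bounds the $L^q$ norm of a trigonometric polynomial of degree $L$ by $CL^{1/p-1/q}$ times its $L^p$ norm. Pesenson \cite{Pes} carried it over to $G/K$. Nursultanov, Ruzhansky and Tikhonov \cite[Theorem 3.1]{NRT} then proved that, for $0<p<q\le\infty$,
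\begin{equation}\label{NRT}
\|T_L\|_{L^q(G/K)}\le N(\rho L)^{\frac1p-\frac1q}\|T_L\|_{L^p(G/K)},\qquad \rho=\lceil p/2\rceil ,
\end{equation}
where $N$ counts the eigenvalues of $(1-\mathcal L_{G/K})^{1/2}$ and $T_L$ has spectrum in $[1,L]$. They showed that \eqref{NRT} is sharp for $(p,q)=(2,\infty)$.

For other indices, the best constant has been compared with its analogue for entire functions of exponential type. For $q=\infty$ the two are asymptotically equal on the circle (Levin and Lubinsky \cite{LL1,LL2}, with a remainder estimate in \cite{GM}), on spheres (Dai, Gorbachev and Tikhonov \cite{DGT}) and on tori (Ganzburg \cite{Gan}). For $q<\infty$, the papers \cite{LL2,DGT} obtain only a lower bound. Gorbachev's survey \cite{Gsur} records that such asymptotic formulae are known only for $q=\infty$.

The rounding in \eqref{NRT} comes from applying the $L^2$ inequality to an integer power of $T_L$. For $p>2$ it was removed on the real line by Brevig, Chirre, Ortega-Cerd\`a and Seip \cite{BCOS}. Recently Brevig, G\'omez-Serrano, Ortega-Cerd\`a and Seip \cite{BGOS} removed it on the circle, and on tori for spectra in boxes and simplices. These results do not cover spectra in a ball when $n\ge2$. For that case, Gorbachev \cite{Gasy} found the asymptotics of the Euclidean constant as $n\to\infty$ when $p=1$, $q=\infty$.

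Here we find the optimal value of $\rho$. For every $M$ and all $0<p<q\le\infty$, the best constant in \eqref{NRT} satisfies
\begin{equation}\label{intro}
(1-o(1))\,N(\kappa L)^{\frac1p-\frac1q}\le C_M(L;p,q)\le N(\kappa(L+a))^{\frac1p-\frac1q},
\end{equation}
where $a$ does not depend on $L$ and $\kappa=\kappa_n(p,q)$ is the normalised Euclidean constant defined in \eqref{kappa}. We then prove that
$$
\kappa_n(p,q)<\frac p2\quad(p>2),\qquad\quad \lim_{n\to\infty}\kappa_n(p,\infty)=\frac p2\quad(p>0).
$$
Thus for $p>2$ and large $L$ one may take $\rho=p/2$ in \eqref{NRT}, and this is the best choice independent of $M$. On spheres and projective spaces we obtain an inequality with $p/2$ that holds in every degree.

Two questions are not settled here. We have no closed formula for $\kappa_n(p,q)$ in general. Also, the term $o(1)$ in \eqref{intro} is improved to $O(1/L)$ only on flat tori.

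The proof of \eqref{intro} pulls polynomials back to the tangent space and multiplies them by a fixed entire function. On the circle this device, with the Fej\'er kernel, is used in \cite{GM}. On $G/K$ the multiplier must also vanish at conjugate points and on geodesic loops. For $q<\infty$ we add an argument in the spirit of Lions' concentration-compactness principle. For the removal of the rounding we rely on an idea of \cite{BGOS}: if $D$ is a holomorphic operator of second order, $f$ is holomorphic and $p>2$, then $\overline DD|f|^p\ge0$. Our contribution there is a positive kernel adapted to Jacobi weights.

Section \ref{S2} sets up the transference to the tangent space, and Section \ref{S3} proves \eqref{intro}. Section \ref{S4} treats spheres and projective spaces. Section \ref{S5} estimates $\kappa_n(p,q)$.

The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the variables under consideration, and $A\asymp B$ means $A\lesssim B\lesssim A$.

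\section{Fourier analysis on homogeneous spaces and their tangent spaces}\label{S2}

Let $G$ be a connected compact Lie group with a bi-invariant metric, and let $K$ be a closed subgroup. We give $M=G/K$ the quotient metric, with distance $d$ and Laplacian $\mathcal L_{G/K}$. Put $o=eK$, $d_x(y)=d(x,y)$ and $\delta_x=\min\{d_x,1\}$. We use $d_x$ and $\delta_x$ on $\R^n$ as well.

As in \cite{NRT}, the norm of $L^p(G/K)$ refers to the invariant probability measure. Integrals and the norms $\|\cdot\|_p$ refer to the Riemannian measure on $M$, of total mass $|M|$, or to Lebesgue measure on $\R^n$.

Let $\Pi_L$ be the span of the eigenfunctions of $(1-\mathcal L_{G/K})^{1/2}$ with eigenvalues at most $L$, and let $N(L)=\dim\Pi_L$. By H\"ormander's theorem \cite{Hor},
\begin{equation}\label{Weyl}
N(L)=|M|\,b_nL^n+O(L^{n-1}),\qquad b_n=(2\pi)^{-n}|B^n|,
\end{equation}
where $B^n$ is the unit ball. Hence there is $a_0$ such that $|M|b_n\lambda^n\le N(\lambda+a_0)$ for all $\lambda\ge0$.

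Let $\E_\tau$ be the space of entire functions on $\C^n$ with $|F(X+iY)|\lesssim e^{\tau|Y|}$. These are the bounded functions on $\R^n$ with spectrum in $\tau B^n$, and the implied constant can be taken to be $\|F\|_\infty$. For $0<p<q\le\infty$ define $\cC$ and $\kappa_n(p,q)$ by
\begin{equation}\label{kappa}
\cC=\sup_{0\ne F\in\E_1\cap L^p}\frac{\|F\|_q}{\|F\|_p}=\big(b_n\,\kappa_n(p,q)^n\big)^{\frac1p-\frac1q}.
\end{equation}
The supremum is finite, see \cite{NW}. Put $\gamma=n(\frac1p-\frac1q)$. By scaling, $\|F\|_q\le\cC\tau^\gamma\|F\|_p$ on $\E_\tau\cap L^p$. By Plancherel's theorem, $\kappa_n(2,\infty)=1$.

Identify $\R^n$ with the orthogonal complement $\m$ of the Lie algebra of $K$. The Riemannian exponential map at $o$ is $\Exp X=\exp(X)K$, $X\in\m$. Fix $r_0\le1$ smaller than the injectivity radius. The following facts are known, cf.\ \cite{Pes,NRT}.

\begin{lem}\label{type}
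If $T\in\Pi_L$, then $T\circ\Exp\in\E_L$. Moreover, $\Pi_L\Pi_{L'}\subset\Pi_{L+L'}$.
\end{lem}

\begin{proof}
The function $T$ is a combination of matrix entries of unitary representations $\xi$ satisfying $\sum_j\|d\xi(X_j)v\|^2\le(L^2-1)\|v\|^2$, where $(X_j)$ is any orthonormal basis of the Lie algebra of $G$. Thus $\|d\xi(Y)\|\le L|Y|$, and the Lie product formula gives $\|e^{d\xi(X)+id\xi(Y)}\|\le e^{L|Y|}$. By Minkowski's inequality, the square root of the largest Casimir eigenvalue is subadditive under tensor products. This gives the second assertion.
\end{proof}

Fix a real even Schwartz function $h$ on $\R$ with spectrum in $[-\frac12,\frac12]$ and $h(0)\ne0$. Put
$$\psi(r)=\int_r^\infty sh(s)^2\,ds\Big/\int_0^\infty sh(s)^2\,ds .$$
This is an even positive Schwartz function with spectrum in $[-1,1]$. It decreases strictly on $[0,\infty)$, with $\psi(0)=1$ and $\psi''(0)<0$. The function $\psi(|X|)$ belongs to $\E_1$.

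Let $E(S)=\int_0^1e^{sS}ds$ and let $P_\m$ be the orthogonal projection onto $\m$. Up to an isometry, the differential of $\Exp$ at $X$ is $P_\m E(-\operatorname{ad}X)|_\m$, which is a contraction. Its determinant $J(X)$ therefore satisfies $|J|\le1=J(0)$, and $J\in\E_\tau$ for some $\tau$.

\begin{lem}\label{mult}
Let $0<p<\infty$. There are $a>0$, $0<c_1\le\frac12$ and a real function $\phi\in\E_a$ such that $\phi(0)=1$, $|\phi(X)|\le\psi(|X|)$, $\phi=0$ where $J=0$, and
\begin{equation}\label{density}
\sum_{\Exp X=y,\ J(X)\ne0}\frac{|\phi(X)|^p}{|J(X)|}\le1-c_1\delta_o(y)^2,\qquad y\in M.
\end{equation}
\end{lem}

\begin{proof}
Take an orthogonal representation $\pi$ of $G$ and a vector $v$ whose stabiliser is $K$, see \cite[Ch.~0, \S5]{Bre}. Then $gK\mapsto\pi(g)v$ is an embedding of $M$. Put $S_X=d\pi(X)$ and $\Psi(X)=e^{S_X}v$.

Since $S_X$ is skew-symmetric, $\Psi$ has bounded second derivatives on $\m$. Also $|d\Psi_X(H)|\gtrsim|J(X)||H|$, because the smallest singular value of a contraction is at least the modulus of its determinant. By Taylor's formula, $\Exp X=\Exp X'$ with $X\ne X'$ forces $|X-X'|\gtrsim|J(X)|$. So, for a small $c>0$, the balls of radius $c|J(X)|$ about the points $X\in\Exp^{-1}(y)$ are disjoint. Integrating $(1+|X|)^{-n-1}$ over them, we get, uniformly in $y$,
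\begin{equation}\label{pack}
\sum_{\Exp X=y}|J(X)|^n(1+|X|)^{-n-1}\lesssim1 .
\end{equation}

Next put $\Delta(X)=\det E(S_X)$. Then $|\Delta|\le1=\Delta(0)$ and $\Delta\in\E_\tau$ for some $\tau$. We have $E(S_X)S_Xv=\Psi(X)-v$ and $|S_Xv|\asymp|X|$. The same remark on singular values gives
\begin{equation}\label{loops}
|\Delta(X)|\le\frac{|\Psi(X)-v|}{|S_Xv|}\lesssim\frac{\delta_o(\Exp X)}{|X|}.
\end{equation}

Choose an integer $m$ with $mp\ge n+1$, and set $\phi=(J\Delta)^m\psi(b|X|)$ with $b\ge1$. Each term in \eqref{density} is at most $|J|^n\Delta^2\psi(b|X|)^p$. At most one preimage of $y$ has $|X|<r_0$. It contributes at most $\psi(d_o(y))^p\le1-2c_1\delta_o(y)^2$, for some $c_1\in(0,\frac12]$ independent of $b$. By \eqref{pack} and \eqref{loops}, the other preimages contribute at most
$$C\delta_o(y)^2\sup_{r\ge r_0}(1+r)^{n+1}\psi(br)^p .$$
This is at most $c_1\delta_o(y)^2$ when $b$ is large.
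\end{proof}

\begin{cor}\label{local}
Let $0<p<q<\infty$. There is $C_1$ such that for all $T\in\Pi_L$, $x\in M$ and $t\ge0$,
\begin{equation}\label{Linf}
|T(x)|^p\le b_n\kappa_n(p,\infty)^n(L+a+t)^n\int|T|^p\psi(td_x)^p,
\end{equation}
\begin{multline}\label{Lq}
\int|T|^q\psi(td_x)^q(1-C_1\delta_x^2)\\ \le\cC^q(L+a+t)^{\gamma q}\Big(\int|T|^p\psi(td_x)^p(1-c_1\delta_x^2)\Big)^{q/p}.
\end{multline}
\end{cor}

\begin{proof}
By invariance we may take $x=o$. We apply the Euclidean inequalities to
$$F(X)=T(\Exp X)\phi(X)\psi(t|X|)\in\E_{L+a+t}.$$
Since $|X|\ge d_o(\Exp X)$, the area formula and \eqref{density} bound $\|F\|_p^p$ by the last integral in \eqref{Lq}. As $F(0)=T(o)$, this gives \eqref{Linf}.

The smooth function $\phi$ has a maximum at $0$, so $|\phi|^q/|J|\ge1-C_1|X|^2$ for $|X|<r_0$. Taking also $C_1\ge r_0^{-2}$, we see that $\int_{|X|<r_0}|F|^q$ is at least the left side of \eqref{Lq}.
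\end{proof}

\section{Asymptotically sharp Nikolskii inequality}\label{S3}

Let $C_M(L;p,q)$ be the supremum of $\|T\|_{L^q(G/K)}/\|T\|_{L^p(G/K)}$ over $0\ne T\in\Pi_L$.

\begin{thm}\label{main}
Let $M=G/K$ have dimension $n$, let $0<p<q\le\infty$, and put $\kappa=\kappa_n(p,q)$. There is $a=a(M,p,q)$ such that for all $L\ge1$ and $T_L\in\Pi_L$,
\begin{equation}\label{mainineq}
\|T_L\|_{L^q(G/K)}\le N(\kappa(L+a))^{\frac1p-\frac1q}\|T_L\|_{L^p(G/K)}.
\end{equation}
The factor $\kappa$ is optimal for every $M$, $p$ and $q$:
\begin{equation}\label{limit}
C_M(L;p,q)=N(\kappa L)^{\frac1p-\frac1q}(1+o(1)),\qquad L\to\infty .
\end{equation}
If $M$ is a flat torus, then \eqref{limit} holds with $O(1/L)$ in place of $o(1)$.
\end{thm}

\begin{remark}
On $\Sp^n$, formula \eqref{limit} turns the lower bounds of \cite{LL2} and \cite[Theorem 1.1(ii)]{DGT} into limits. The paper \cite{DGT} works with real-valued functions. All auxiliary functions in our proof are real, so the theorem also holds in that setting, with the supremum in \eqref{kappa} taken over real $F$.

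On the circle, $O(1/L)$ cannot be replaced by $o(1/L)$. Indeed, $C_M(L;p,q)$ is constant between consecutive eigenvalues, whereas $N(\kappa L)$ changes by a relative amount $\asymp1/L$ on infinitely many such intervals.
\end{remark}

For $q<\infty$, the weight in \eqref{Lq} causes a loss on the left and a gain on the right. The next lemma shows that for nearly extremal functions the gain compensates for the loss.

\begin{lem}\label{conc}
Let $q<\infty$, $0<c_2\le\frac12$ and $C_2>0$. Suppose that, along a sequence $L\to\infty$, functions $T\in\Pi_L$ (or $T\in\E_L$) satisfy $\|T\|_p=1$ and $\|T\|_q\ge(1-o(1))\cC L^\gamma$. Then for large $L$ there is $x\in M$ (or $x\in\R^n$) such that
$$
\int|T|^q(1-C_2\delta_x^2)\ge\Big(1-\frac{2C_2}L\Big)\|T\|_q^q\int|T|^p(1-c_2\delta_x^2).
$$
\end{lem}

\begin{proof}
We use \eqref{Linf}, and \eqref{Lq} without the factor $1-c_1\delta_x^2$. For $T\in\E_L$ these hold as well, by applying the Euclidean inequalities to $T\psi(td_x)$.

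Put $t=L^{2/3}$, $s=q/p>1$ and $d\mu=|T|^pdy$. The integral $I=\int\psi(td_y)^q\asymp t^{-n}$ does not depend on $y$, and $\int\psi(td_y)^q\delta_y^2=o(I)$. The functions $k_y=I^{-1/s}\psi(td_y)^p$ are unit vectors in $L^s$. Integrating \eqref{Lq} in $x$, we obtain
$$\Big\|\int k_y\,d\mu(y)\Big\|_s\ge1-o(1).$$
So there is a real unit vector $g\in L^{s'}$ with $\int\langle k_y,g\rangle\,d\mu(y)\ge1-o(1)$.

Fix $\eta>0$ with $2^{1/s}<2-4\eta$, and let $U=\{y:\langle k_y,g\rangle\ge1-\eta\}$. Since $\langle k_y,g\rangle\le1$, we have $\mu(U)=1-o(1)$. Choose $R$, independent of $L$, so that the part of $k_y$ outside the ball $\{d_y<R/t\}$ has norm at most $\eta$. If $d(y,z)\ge2R/t$, then
$$\|k_y+k_z\|_s\le2^{1/s}+2\eta<2-2\eta,$$
so $y$ and $z$ cannot both lie in $U$. Hence $U$ has diameter at most $2R/t$.

Fix $x\in U$. If $d(x,y)\ge L^{-1/2}$ and $L$ is large, then $d(y,U)\ge L^{-1/2}/2$, and \eqref{Linf} gives
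$$|T(y)|^p\lesssim L^n\big(1-\mu(U)+\psi(L^{1/6}/2)^p\big)=o(L^n).$$
Since $\|T\|_q^q\gtrsim L^{n(q-p)/p}$, we get $|T(y)|^q\le o(1)\|T\|_q^q|T(y)|^p$ uniformly for such $y$. Thus, with $\omega=\int\delta_x^2\,d\mu\le1$,
$$\int|T|^q\delta_x^2\le\big(L^{-1}+o(1)\,\omega\big)\|T\|_q^q .$$
It remains to note that $1-C_2/L-c_2\omega\ge(1-2C_2/L)(1-c_2\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC_L=|M|^{1/q-1/p}C_M(L;p,q)$ be the best constant for the Riemannian measure. By \eqref{Weyl}, it suffices to prove
$$
\cC_L\le\cC(L+a')^\gamma,\qquad \liminf_{L\to\infty}L^{-\gamma}\cC_L\ge\cC,
$$
and, on tori, $\cC_L\ge(1-O(1/L))\cC L^\gamma$. Since $\cC_L$ is nondecreasing, the first bound is needed only for large $L$, at the cost of increasing $a'$. We argue in four steps.

\step1{The upper bound.}
For $q=\infty$ this is \eqref{Linf} with $t=0$. Let $q<\infty$, and let $T\in\Pi_L$ be extremal with $\|T\|_p=1$. We need only consider those $L$ for which $\|T\|_q\ge\cC L^\gamma$. Take $x$ from Lemma \ref{conc} with $c_2=c_1$ and $C_2=C_1$, and put $I=\int|T|^p(1-c_1\delta_x^2)\in[\frac12,1]$. Then \eqref{Lq} with $t=0$ gives
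$$(1-2C_1/L)\,\cC_L^q\,I\le\cC^q(L+a)^{\gamma q}I^{q/p}.$$
Since $I^{q/p}\le I$, the upper bound follows.

\step2{The Dirichlet kernel at scale $1/L$.}
Let $R_L(x,y)$ be the real reproducing kernel of $\Pi_L$, normalised by $R_L(x,x)=1$. Then $|R_L|\le1$ and
$$L^n\int R_L(y,o)^2dy=L^n|M|/N(L)\to1/b_n .$$
Let $j(X)=|B^n|^{-1}\int_{B^n}e^{iX\cdot\xi}d\xi$. By Plancherel's theorem and the equality case of the Cauchy--Schwarz inequality, $j$ is the only $f\in\E_1$ with $f(0)=1$ and $\|f\|_2^2\le1/b_n$. Also $\|j\|_2^2=1/b_n$.

By Lemma \ref{type}, the functions $R_L(\Exp(X/L),o)$ form a normal family in $\E_1$. By Fatou's lemma, every limit is $j$. For fixed $X,Y$ we have $\exp(-Y/L)\Exp(X/L)=\Exp((X-Y+o(1))/L)$. Therefore
\begin{equation}\label{univ}
\begin{gathered}
R_L(\Exp(X/L),\Exp(Y/L))\to j(X-Y),\\
L^n\int_{d_o>r/L}R_L(y,o)^2dy\to\int_{|X|>r}j^2\qquad(r>0).
\end{gathered}
\end{equation}

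\step3{The lower bound.}
In \eqref{kappa} we may assume $F\in L^1$, by replacing $F$ with $F((1-\varepsilon)X)\psi(\varepsilon|X|)$. Then $F=b_nF*j$. Fix $\varepsilon>0$ and an integer $m\ge2/p$, and put
$$
T(x)=R_{\varepsilon L}(x,o)^m\,b_n\int_\m F(Y)R_L(x,\Exp(Y/L))\,dY .
$$
Then $T\in\Pi_{(1+m\varepsilon)L}$ and $|T|^p\le(b_n\|F\|_1)^pR_{\varepsilon L}(\cdot,o)^2$. By \eqref{univ}, $T(\Exp(X/L))$ converges boundedly to $F_\varepsilon(X)=j(\varepsilon X)^mF(X)$, and the tails of $|T|^p$ are uniformly small. Hence
$$L^{n/p}\|T\|_p\to\|F_\varepsilon\|_p,\qquad \liminf L^{n/q}\|T\|_q\ge\|F_\varepsilon\|_q .$$
So $\liminf L^{-\gamma}\cC_L\ge(1+m\varepsilon)^{-\gamma}\|F_\varepsilon\|_q/\|F_\varepsilon\|_p$. Now let $\varepsilon\to0$ and take the supremum over $F$.

\step4{Flat tori.}
Let $M=\R^n/\Omega$, so that $J=1$. Take $\phi$ from Lemma \ref{mult} for the exponent $\theta=\min\{p,1\}$. Then $\sum_{w\in\Omega}|\phi(X+w)|^\theta\le1$, and $|\phi|^\theta\le1-c_2\delta_0^2$ for some $c_2\in(0,\frac12]$. Choose $F\in\E_L$ with $\|F\|_p=1$ and $\|F\|_q\ge(1-1/L)\cC L^\gamma$. By Poisson summation,
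$$T(X)=\sum_{w\in\Omega}(F\phi)(X+w)$$
belongs to $\Pi_{L+a+1}$. Subadditivity (for $p\le1$) or Jensen's inequality (for $p>1$) gives
$$\|T\|_p^p\le\int|F|^p|\phi|^\theta\le\int|F|^p(1-c_2\delta_0^2)\le1 .$$
If $q=\infty$, we translate $F$ so that $|F(0)|=\|F\|_\infty$, and we are done because $T(0)=F(0)$.

Let $q<\infty$. We have $|F\phi|(X)\le|T(X)|+\sum_{w\ne0}|F\phi|(X+w)$. Use subadditivity if $q\le1$, and Jensen's inequality with the weights $|\phi(X+w)|$, $w\in\Omega$, if $q>1$. In both cases
$$|T(X)|^q\ge|\phi(X)|^{2q}|F(X)|^q-\sum_{w\ne0}|F(X+w)|^q .$$
Integration over $|X|<r_0$ gives $\|T\|_q^q\ge\int|F|^q(1-C_2\delta_0^2)$ with $C_2$ independent of $F$. Translate $F$ beforehand so that the point given by Lemma \ref{conc} is $0$. That lemma then yields $\|T\|_q/\|T\|_p\ge(1-O(1/L))\|F\|_q$.
\end{proof}

\section{Nikolskii inequalities on spheres and projective spaces}\label{S4}

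Let $M$ be a compact symmetric space of rank one, and let $\Pi^k$ be the sum of its first $k+1$ eigenspaces. We recall the following standard facts, see \cite{Gang}. The $K$-invariant elements of $\Pi^k$ are the polynomials of degree at most $k$ in $t=\sin^2(\pi d_o/(2\operatorname{diam}M))$. The density of $t$ on $[0,1]$ is proportional to $t^\alpha(1-t)^\beta$. Here $\alpha=\frac n2-1$, and $\beta=\frac n2-1,\,-\frac12,\,0,\,1,\,3$ for the spheres and for the real, complex, quaternionic and octonionic projective spaces, respectively.

For real $\sigma\ge0$ put
$$
\Lambda(\sigma)=\frac{\Gamma(\sigma+\alpha+2)\,\Gamma(\sigma+\alpha+\beta+2)}{\Gamma(\alpha+1)\Gamma(\alpha+2)\,\Gamma(\sigma+1)\Gamma(\sigma+\beta+1)},\qquad \mathsf N(\sigma)=\frac{\Lambda(\sigma)}{\Lambda(0)} .
$$
Then $1/\Lambda(0)=\int_0^1t^\alpha(1-t)^\beta dt$, and $\mathsf N(k)=\dim\Pi^k$ for integers $k$.

\begin{thm}\label{rank1}
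Let $M=G/K$ be a compact symmetric space of rank one, and let $2\le p<q\le\infty$. Then for all $k\ge0$ and $T\in\Pi^k$,
$$\|T\|_{L^q(G/K)}\le\mathsf N(pk/2)^{\frac1p-\frac1q}\|T\|_{L^p(G/K)} .$$
\end{thm}

\begin{remark}
On $\Sp^n$ we have $\mathsf N(\sigma)=\frac{(2\sigma+n)\Gamma(\sigma+n)}{n!\,\Gamma(\sigma+1)}$. For example, $\|T\|_{L^\infty}^p\le(pk/2+1)^2\|T\|_{L^p}^p$ on $\Sp^2$. For $n=1$ we recover the inequality for trigonometric polynomials from \cite[\S4.1]{BGOS}.
\end{remark}

The case $q=\infty$ implies the others, since $\|T\|_q\le\|T\|_\infty^{1-p/q}\|T\|_p^{p/q}$. After moving a maximum point of $|T|$ to $o$ and averaging over $K$, the theorem reduces to the following statement.

\begin{prop}\label{Jac}
Let $\alpha,\beta\ge-\frac12$ and $2\le p<\infty$. If $P$ is a polynomial of degree at most $k$, then
$$|P(0)|^p\le\Lambda(pk/2)\int_0^1|P(t)|^p\,t^\alpha(1-t)^\beta\,dt .$$
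\end{prop}

\begin{proof}
By continuity we may assume $p>2$, $\beta>-\frac12$ and $P(0)P(1)\ne0$, and prove the bound with $\Lambda(\sigma)$ for an arbitrary $\sigma>pk/2$. Put
$$u=|P|^p,\qquad \ell=\alpha+\tfrac12\ge0,\qquad \nu=2\sigma+\alpha+\beta+2 .$$
Let $\partial=\partial/\partial z$, let $dm$ be area measure on $\C$, and define
\begin{align*}
D&=4z\big\{z(1-z)\partial^2+[\alpha+2-(\alpha+\beta+3)z]\partial+\sigma(\sigma+\alpha+\beta+2)\big\},\\
\cP&=\partial_c(c^2-1)\partial_c-\ell(\ell+1),\qquad c>1 .
\end{align*}
The Legendre function of the second kind $Q_\ell$ is positive on $(1,\infty)$ and satisfies $\cP Q_\ell=0$. We shall construct an average of $u$, depending on $c$, whose quotient by $Q_\ell$ is monotone and has the two sides of the inequality as its limits.

\step1{The kernel.}
For $x>1$ let
\begin{equation}\label{Green}
\cG(x)=-Q_{\nu-1/2}'(x)=\sqrt{\pi/2}\int_0^\infty e^{-xs}I_\nu(s)s^{1/2}\,ds,
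\end{equation}
see \cite[6.622.3]{GR}. This function is positive and decreasing. From Legendre's equation and the behaviour of its solutions at $1$ and $\infty$, we have $\cG(x)\sim\frac1{2(x-1)}$ as $x\to1$, and
\begin{gather*}
(x^2-1)\cG''+4x\cG'=(\nu^2-\tfrac94)\cG,\\
\cG(x)\asymp(x-1)^{-1}x^{-\nu-1/2},\qquad |\cG^{(i)}(x)|\lesssim(x-1)^{-i}\cG(x).
\end{gather*}
For $z\ne0,1$ put $A=|1-z|$, $B=|z|$, $x=A\cosh v+cB$, and
$$
H(z,c)=\int_\R\cG(x)\cosh(\beta v)\,dv,\qquad W(z,c)=B^{\ell-1}A^\beta H(z,c)>0 .
$$
We claim that the formal transpose $D^t$ of $D$ with respect to $dm$ satisfies
\begin{equation}\label{inter}
D^tW=\cP W .
\end{equation}
Let $\mathcal R=4z(1-z)\partial^2+(6-10z)\partial$. Using $A^2=(1-z)(1-\bar z)$ and $B^2=z\bar z$, one computes
\begin{gather*}
-4z(1-z)(\partial x)^2+\frac{A^2\sinh^2v}{1-z}+\frac{(c^2-1)B^2}z=x^2-1,\\
-\mathcal Rx+\frac{A\cosh v}{1-z}+\frac{2cB}z=4x .
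\end{gather*}
By the chain rule,
$$\Big(-\mathcal R+\frac{\partial_v^2}{1-z}+\frac{\partial_c(c^2-1)\partial_c}z\Big)\cG(x)=(\nu^2-\tfrac94)\cG(x).$$
Integrating against $\cosh(\beta v)$, we get $\partial_c(c^2-1)\partial_cH=\mathcal BH$, where
$$\mathcal B=z\Big(\mathcal R-\frac{\beta^2}{1-z}+\nu^2-\frac94\Big).$$
For a local branch of $\varphi=z^{\ell/2}(1-z)^{\beta/2}$, direct calculation gives $D=\varphi^{-1}\mathcal B\varphi-\ell(\ell+1)$ and $\mathcal B^t=z^{-1/2}\mathcal Bz^{1/2}$. Since $W=|z^{-1/2}\varphi|^2H$ and antiholomorphic factors commute with $\partial$, we obtain \eqref{inter}.

\step2{Integration by parts.}
Fix $\beta'$ with $|\beta|<\beta'<\beta+1$. Since $A+B\ge1$, we have $x-1\ge A(\cosh v-1)+(c-1)B$. For $c\ge c_0>1$ it follows that
\begin{align}
W&\lesssim B^{\ell-1}\int_\R\cG(\cosh v+cB)\cosh(\beta v)\,dv,&&B\le\tfrac12,\label{W0}\\
W&\lesssim A^{\beta-\beta'}B^{\ell-1}(cB)^{\beta'-\nu-3/2},&&B\ge\tfrac12.\label{W1}
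\end{align}
For \eqref{W1} we used $\cG(x)\lesssim x^{-\nu-3/2}\le(A\cosh v)^{-\beta'}(cB)^{\beta'-\nu-3/2}$. In the same range of $c$,
$$|\partial W|\lesssim(A^{-1}+B^{-1})W,\qquad |\partial_c^iW|\lesssim c^{-i}W .$$
The right side of \eqref{W0} is integrable in $z$, as the computation in Step 3 shows. By \eqref{W1}, $W=o(1/A)$ at $z=1$ and $W=O(B^{-2\sigma-4})$ at infinity.

Write $Y[f](c)=\int_\C fW\,dm$. Suppose that $f$ is continuous, belongs to $W^{2,1}_{\rm loc}(\C)$, is smooth near $0$ and $1$, and satisfies $f=O(B^{pk+1})$ and $Df=O(B^{pk+2})$ at infinity. Then
\begin{equation}\label{parts}
Y[Df]=\cP Y[f].
\end{equation}
To see this, insert smooth cut-offs at $B\asymp\varepsilon$, $A\asymp\varepsilon$ and $B\asymp1/\varepsilon$, and apply \eqref{inter}. The errors are bounded by constant multiples of
$$\int_{B\asymp\varepsilon}W\,dm,\qquad \varepsilon^{-1}\int_{A\asymp\varepsilon}W\,dm,\qquad \varepsilon^{-1}\int_{B\asymp1/\varepsilon}|f|W\,dm\lesssim\varepsilon^{2\sigma-pk},$$
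and all three tend to $0$. Since $W$ is real, \eqref{parts} also holds with the conjugate operator $\overline D$ in place of $D$.

At a zero $z_0$ of $P$, the derivatives of $u$ of order $i\le4$ are $O(|z-z_0|^{p-i})$. As $p>2$, it follows that $u\in C^2\cap W^{4,1}_{\rm loc}$. Away from the zeros, $\overline DDu=|D(P^{p/2})|^2$ for any local branch of $P^{p/2}$. Applying \eqref{parts} to $u$, and its conjugate version to $Du$, we obtain
\begin{equation}\label{pos}
\cP Y[u]=Y[Du],\qquad \cP^2Y[u]=\int_\C|D(P^{p/2})|^2\,W\,dm\ge0 .
\end{equation}

\step3{The limit $c\to\infty$.}
Let $f$ be continuous and $O(B^{pk+1})$ at infinity. By \eqref{W1}, the set $B\ge\frac12$ contributes $o(c^{-\ell-1})$ to $Y[f]$, because $\nu+\frac32-\beta'>\ell+2$. On the rest we substitute $z=w/c$ and use \eqref{W0} for dominated convergence. With \eqref{Green} this gives
\begin{align*}
c^{\ell+1}Y[f](c)&\to2\pi f(0)\int_0^\infty\!\!\int_\R r^\ell\,\cG(\cosh v+r)\cosh(\beta v)\,dv\,dr\\
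&=(2\pi)^{3/2}\,\Gamma(\ell+1)f(0)\int_0^\infty s^{-\alpha-1}I_\nu(s)K_\beta(s)\,ds .
\end{align*}
By \cite[6.576.5]{GR} and Gauss's summation formula, the last integral equals
$$\frac{\Gamma(\alpha+1)\,\Gamma(\sigma+1)\Gamma(\sigma+\beta+1)}{2^{\alpha+2}\,\Gamma(\sigma+\alpha+2)\Gamma(\sigma+\alpha+\beta+2)} .$$
Since $Q_\ell(c)\sim\sqrt\pi\,\Gamma(\ell+1)\Gamma(\ell+\frac32)^{-1}(2c)^{-\ell-1}$, we conclude that
\begin{equation}\label{inf}
\lim_{c\to\infty}\frac{Y[f](c)}{Q_\ell(c)}=\frac{2\pi f(0)}{\Lambda(\sigma)},\qquad Y[f]'(c)=O(c^{-\ell-2}).
\end{equation}

\step4{The limit $c\to1$.}
Write $z=\sin^2\frac{\theta+i\eta}2$ with $0<\theta<\pi$, $\eta\in\R$, and put $t=\sin^2\frac\theta2$. Then $A+B=\cosh\eta$, $B\ge t$ and $dm=AB\,d\theta\,d\eta$. On $|\eta|\ge1$ we have $x\ge\cosh1$ and $A,B\gtrsim1$. The bound in \eqref{W1} therefore holds there for all $c>1$, and this set contributes $O(1)$.

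On the rest, the substitution $\xi=2\sqrt A\sinh(v/2)$ gives
\begin{gather*}
Y[u]=\int_0^\pi\!\!\int_{-1}^1\!\int_\R\Phi\,\cG\big(\cosh\eta+\tfrac12\xi^2+(c-1)B\big)\,d\xi\,d\eta\,d\theta+O(1),\\
\Phi=uB^\ell A^{\beta+1}\cosh(\beta v)\,(A+\xi^2/4)^{-1/2}.
\end{gather*}
Here
$$\Phi\lesssim A^{\beta+1/2}\big(1+\xi^2/(4A)\big)^{|\beta|-1/2}\lesssim(1+\xi^2)^{|\beta|}.$$
So the inner double integral is $O\big(1+\log\frac1{(c-1)t}\big)$ for $1<c<2$, and $\log(1/t)$ is integrable in $\theta$.

Fix $\theta$. At $\xi=\eta=0$ the function $\Phi$ is continuous, with value $u(t)t^\ell(1-t)^{\beta+1/2}$. As $(\xi,\eta,c)\to(0,0,1)$, the factor $\cG$ is asymptotic to $(\xi^2+\eta^2+2(c-1)t)^{-1}$. Hence the inner double integral, divided by $\log\frac1{c-1}$, tends to $\pi u(t)t^\ell(1-t)^{\beta+1/2}$. Now $Q_\ell(c)\sim\frac12\log\frac1{c-1}$ and $dt=\sqrt{t(1-t)}\,d\theta$. By dominated convergence,
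\begin{equation}\label{one}
\lim_{c\to1}\frac{Y[u](c)}{Q_\ell(c)}=2\pi\int_0^1u(t)\,t^\alpha(1-t)^\beta\,dt .
\end{equation}

\step5{Monotonicity.}
Suppose that a real function $V$ on $(1,\infty)$ satisfies $\cP V\ge0$, and that $V=O(c^{-\ell-1})$ and $V'=O(c^{-\ell-2})$ at infinity. The function $(c^2-1)(V'Q_\ell-VQ_\ell')$ has derivative $Q_\ell\cP V\ge0$ and tends to $0$ at infinity. It is therefore nonpositive, so $V/Q_\ell$ is nonincreasing.

By \eqref{pos} and \eqref{inf}, this applies to $V=Y[Du]=\cP Y[u]$. Since $Du(0)=0$, we have $V/Q_\ell\to0$ at infinity, and hence $V\ge0$. We may thus apply the same observation to $Y[u]$. With \eqref{inf} and \eqref{one}, it gives, for all $c>1$,
\begin{equation}\label{sandwich}
\frac{|P(0)|^p}{\Lambda(\sigma)}\le\frac{Y[u](c)}{2\pi Q_\ell(c)}\le\int_0^1|P(t)|^p\,t^\alpha(1-t)^\beta\,dt .
\end{equation}
This proves the proposition and Theorem \ref{rank1}.
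\end{proof}

\section{The optimal dilation factor}\label{S5}

We now estimate the factor $\kappa$ in Theorem \ref{main}.

\begin{thm}\label{size}
Let $0<p<q\le\infty$. Then $\kappa_n(p,q)\le\kappa_n(p,\infty)$, and
\begin{itemize}
\item[(1)] $\kappa_n(p,\infty)<p/2$ for $p>2$;
\item[(2)] $\kappa_n(p,\infty)\le\min\{1,\,e^{1/n}p/2\}$ for $p\le2$;
\item[(3)] $\kappa_n(p,\infty)\to p/2$ as $n\to\infty$, for every $p>0$.
\end{itemize}
\end{thm}

\begin{remark}
For $n=1$, part (1) is \cite[Theorem 1.1]{BCOS}. For $p=1$, Gorbachev \cite{Gasy} proved the more precise form $2^n\kappa_n(1,\infty)^n\to\pi/2$ of part (3).
\end{remark}

\begin{proof}[Proof of Theorem \ref{size}]
The first assertion follows from $\|F\|_q\le\|F\|_\infty^{1-p/q}\|F\|_p^{p/q}$.

\medskip\noindent(1)
By \cite{BCOS} we may assume $n\ge2$. Take $M=\Sp^n$, so that $\alpha=\beta=\frac n2-1\ge0$. Since $\mathsf N(pk/2)\sim(p/2)^n\mathsf N(k)$, formula \eqref{limit} and Theorem \ref{rank1} give $\kappa_n(p,\infty)\le p/2$.

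Suppose that equality holds, and put $\sigma_k=pk/2+1$. By \eqref{limit} there are polynomials $P_k$ of degree at most $k$ with $P_k(0)=1$, $P_k(1)\ne0$ and
$$\Lambda(\sigma_k)\int_0^1|P_k|^p\,t^\alpha(1-t)^\beta\,dt\to1 .$$
By Theorem \ref{rank1} they are uniformly bounded on $[0,1]$, so $|P_k(\sin^2\frac\zeta2)|\lesssim e^{k|\operatorname{Im}\zeta|}$. Along a subsequence, $P_k(w/k^2)$ therefore converges locally uniformly to an entire function $F$ with $F(0)=1$.

We use the notation of Section \ref{S4} with $\sigma=\sigma_k$. By \eqref{sandwich}, $\Lambda(\sigma_k)Y[|P_k|^p]\to2\pi Q_\ell$ uniformly on $[2,3]$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(2,3)$. Since $\cP$ is symmetric and $\cP Q_\ell=0$, formula \eqref{pos} gives
\begin{equation}\label{defect}
\Lambda(\sigma_k)\int\chi(c)\int_\C|D(P_k^{p/2})|^2\,W\,dm\,dc\to0 .
\end{equation}

Let $z=w/k^2$, with $w$ in a small annulus about $0$. For $2\le c\le3$ and $|v|\le1/k$ we have $x-1\lesssim k^{-2}$. For fixed $y>0$, one has $Q_{\nu-1/2}(\cosh(y/\nu))\to K_0(y)$ as $\nu\to\infty$, see \cite[\S14.15(iii)]{DLMF}. Take a difference quotient between $y$ and $2y$, with $y$ large. Since $\cG$ decreases and $\nu\asymp k$, we get $\cG(x)\gtrsim k^2$, and so $H\gtrsim k$. As $\Lambda(\sigma_k)\asymp k^{2\alpha+2}$, this gives $\Lambda(\sigma_k)W\,dm(z)\gtrsim dm(w)$.

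In the variable $w$, the operator $D$ tends to $4w(w\partial_w^2+(\alpha+2)\partial_w+p^2/4)$. By \eqref{defect}, this operator annihilates $F^{p/2}$ near $0$. Hence
$$F(w)^{p/2}=j_{\alpha+1}(p\sqrt w)\ \text{ near }0,\qquad\text{where } j_\lambda(r)=\Gamma(\lambda+1)(2/r)^\lambda J_\lambda(r).$$
By analytic continuation, $|F(w)|^{p/2}=|j_{\alpha+1}(p\sqrt w)|$ on $\C$. The right side has simple zeros, while the left side vanishes to order at least $p/2>1$ at each of its zeros. This is a contradiction.

\medskip\noindent(2)
The bound $1$ follows from $\|F\|_\infty^2\le b_n\|F\|_2^2\le b_n\|F\|_\infty^{2-p}\|F\|_p^p$. For the other bound, let $f$ be the restriction of $F\in\E_1$ to a line through $0$, and let $r>0$. The function
$$f\Big(\frac{2r\zeta}{1+\zeta^2}\Big)\exp\Big(-r\,\frac{1-\zeta^2}{1+\zeta^2}\Big)$$
is bounded and holomorphic in the unit disc, because $\big|\operatorname{Im}\frac{2\zeta}{1+\zeta^2}\big|\le\operatorname{Re}\frac{1-\zeta^2}{1+\zeta^2}$ there. Hence
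$$\log|f(0)|-r\le\frac1\pi\int_0^\pi\log|f(r/\cos\theta)|\,d\theta .$$
The geometric mean of $r^n|\cos\theta|^{-n-1}\sin\theta$ over $(0,\pi)$ is $(2r)^n$. By Jensen's inequality and the substitution $s=r/\cos\theta$,
$$|f(0)|^pe^{-pr}(2r)^n\le\frac1\pi\int_{|s|\ge r}|f(s)|^p|s|^{n-1}\,ds .$$
Take $r=n/p$ and average over all lines through $0$. By Stirling's formula,
\begin{equation}\label{Stir}
b_n|\Sp^{n-1}|=\frac{2^{2-n}}{n\,\Gamma(n/2)^2}=\frac1\pi\Big(\frac en\Big)^ne^{-2\vartheta(n/2)},
\end{equation}
where $\vartheta$ is Binet's remainder, which is positive and decreasing. Using translation invariance, we obtain, for every $p>0$,
$$\kappa_n(p,\infty)^n\le2e^{2\vartheta(n/2)}(p/2)^n\le2e^{2\vartheta(1/2)}(p/2)^n=e\,(p/2)^n .$$

\medskip\noindent(3)
The last estimate gives the upper bound. For the lower bound, test \eqref{kappa} with $F(X)=j_\lambda(|X|)$, where $\lambda=(n+1)/p$. Using $|j_\lambda|\le1$ for $|X|\le1$ and $|J_\lambda|\le1$ for $|X|\ge1$, we get
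$$\kappa_n(p,\infty)^{-n}\le b_n\|F\|_p^p\le b_n|\Sp^{n-1}|\Big(1+\big(2^\lambda\Gamma(\lambda+1)\big)^p\Big).$$
By \eqref{Stir} and Stirling's formula, the $n$th root of the right side is asymptotic to $\frac en\cdot\frac{2\lambda}e$, which tends to $2/p$.
\end{proof}

\begin{cor}\label{final}
There is $a$, depending only on $M$, such that for all $2\le p<q\le\infty$, $L\ge1$ and $T_L\in\Pi_L$,
$$\|T_L\|_{L^q(G/K)}\le N\big(\tfrac p2(L+a)\big)^{\frac1p-\frac1q}\|T_L\|_{L^p(G/K)} .$$
For $L\ge L_0(M,p)$ one may take $a=0$, so that \eqref{NRT} holds with $\rho=p/2$. On the other hand, if $p>0$ and $\rho<p/2$, then on every $M$ of sufficiently large dimension \eqref{NRT} with $q=\infty$ fails for all large $L$.
\end{cor}

\begin{proof}
For the first two assertions it suffices to take $q=\infty$. The function $\phi$ that Lemma \ref{mult} provides for the exponent $2$ serves for every $p\ge2$, since $|\phi|\le1$. So \eqref{Linf} holds with $a$ independent of $p$. The first assertion now follows from $\kappa_n(p,\infty)\le p/2$ and \eqref{Weyl}. The second follows from \eqref{mainineq} and Theorem \ref{size}(1) if $p>2$, and it is \eqref{NRT} if $p=2$. The last follows from \eqref{limit} and Theorem \ref{size}(3).
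\end{proof}

\begin{remark}
The shift $a$ cannot be dropped for all $L$. On the circle take $L=\sqrt2$ and $2<p<\sqrt{10}$. Then $N(pL/2)=3$, whereas $T=1+2\cos x$ satisfies
$$\|T\|_{L^\infty}^p/\|T\|_{L^p}^p>\|T\|_{L^\infty}^2/\|T\|_{L^2}^2=3 .$$
\end{remark}

\end{document}
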